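\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
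\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Eigenvalues of rank three instanton homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the eigenvalue conjecture of Daemi and Xie for the $U(3)$ instanton Floer homology of $S^1\times\Sigma_g$, in every genus $g\ge2$ and every degree prime to $3$. We exhibit six simultaneous eigenvalues outside the conjectured list. They are obtained by comparing intersection numbers on two projective bundles over a moduli space of rank two bundles. In genus two we show that there are no further eigenvalues, so that the spectrum consists of exactly $33$ points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed Riemann surface of genus $g$. The cohomology of the moduli space of stable bundles on $\Sigma_g$, with coprime rank and degree and fixed determinant, is generated by the K\"unneth components of the Chern classes of a universal bundle \cite{AB}. The instanton Floer homology of $S^1\times\Sigma_g$ is a deformation of this ring. The even generators are no longer nilpotent after the deformation, and one would like to know their simultaneous eigenvalues.

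In rank two, Mu\~noz \cite{Munoz:Floer} computed the Floer ring and its eigenvalues. His result underlies the sutured instanton homology of Kronheimer-Mrowka \cite{KM:sutures}. Gauge theory in higher rank was studied by Mari\~no-Moore \cite{MM}, Kronheimer \cite{Kronheimer} and Kronheimer-Mrowka \cite{KM:knot}. Daemi-Xie \cite{DX} found a set of eigenvalues in rank three, used it to construct a sutured theory, and conjectured that there are no others. Daemi-Iida-Scaduto \cite{DIS} proved a part of this conjecture. We show that the full conjecture is false.

\subsection{Failure of the eigenvalue conjecture}
Let $d$ be prime to $3$, and let $V_{g,d}$ be the $U(3)$ instanton Floer homology of $S^1\times\Sigma_g$, with complex coefficients, for the pull-back of a bundle of degree $d$ on $\Sigma_g$. It carries commuting operators $\alpha_r=\mu_r(\Sigma_g)$ and $\beta_r=\mu_r(\mathrm{pt})$, $r=2,3$. We follow the conventions of \cite[\S2]{DIS} and write $\Xi_{g,d}\subset\C^4$ for the set of simultaneous eigenvalues of $(\alpha_2,\alpha_3,\beta_2,\beta_3)$. Set $\zeta=e^{2\pi\iu/3}$ and
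\begin{align*}
C_g&=\{(m,n)\in\Z^2: |m|+|n|\le 2g-2,\ m\equiv n \bmod 2\},\\
\cS_g&=\{(\sqrt3\,\zeta^k m,\ \sqrt{-3}\,\zeta^{2k}n,\ 3\zeta^{2k},\ 0): (m,n)\in C_g,\ k=0,1,2\}.
\end{align*}
The set $\cS_g$ has $3(2g-1)^2$ elements and is contained in $\Xi_{g,d}$. The \emph{eigenvalue conjecture} \cite[Conjecture 7.3]{DX}, as formulated in \cite[\S2]{DIS}, says that $\Xi_{g,d}=\cS_g$.

Let $e=\pm1$ be congruent to $d$ modulo $3$, and define
\[
\cT_d=\left\{\left(\frac{2\iu}{3}\,t,\ \frac{16e}{9}\,t^2,\ \frac13\,t^2,\ \frac{56\iu e}{27}\,t^3\right): t^6=1\right\}.
\]

\begin{theorem}[see \S\ref{subsec:end} for the proof]
\label{thm:main}
For every $g\ge2$ and every $d$ prime to $3$, we have $\cT_d\subset\Xi_{g,d}$. In particular $\beta_3$ is not nilpotent on $V_{g,d}$, and the eigenvalue conjecture fails.
\end{theorem}

\begin{remark}
The theorem of \cite{DIS} says that an eigenvalue with $\beta_2^3=27$ and $\beta_3=0$ belongs to $\cS_g$. Theorem \ref{thm:main} shows that this hypothesis cannot be dropped. The topological applications in \cite{DIS} use only the restricted statement and are not affected.
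\end{remark}

\begin{remark}
The two kinds of eigenvalues are distinguished by the curve
\[
w^2=(x^3+\beta_2x-\beta_3)^2+4,
\]
which is the Seiberg-Witten curve for $SU(3)$ in a suitable normalization (cf.~\cite{MM}). At a point of $\cS_g$ it has two nodes and is rational. At a point of $\cT_d$ it has one node and geometric genus one.
\end{remark}

\subsection{The spectrum in genus two}
In the first genus where the conjecture fails, we determine all the eigenvalues.

\begin{theorem}[see \S\ref{subsec:end} for the proof]
\label{thm:genus2}
We have $\Xi_{2,d}=\cS_2\sqcup\cT_d$. The quotient of $V_{2,d}$ by the ideal generated by its odd elements is a reduced ring of dimension $33$.
\end{theorem}

We do not determine $\Xi_{g,d}$ for $g\ge3$, and we do not claim that $\cS_g\sqcup\cT_d$ exhausts it.

\subsection{Instantons and projective bundles}
We describe the idea of the proof. Take $g=2$ and $d=1$, and let $N$ be the moduli space of stable bundles of rank three with fixed determinant. The Floer ring has a trace whose values are integrals over the moduli spaces $M_0=N,M_1,M_2,\dots$ of instantons on $S^2\times\Sigma_2$. We use only $M_0$ and $M_1$. This is possible because the five-dimensional representation of $\Sp(4)$ occurs just three times in $H^*(N)$. On the resulting three-dimensional module, the grading leaves no room for higher corrections to $\alpha_2$.

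The bundles in $N$ having a line subbundle of degree zero are parametrized by a projective bundle $\PP(\cW)$ over a moduli space of rank two bundles, and they sweep out a divisor. The space $M_1$ is $\PP(\cW\oplus\cW)$. If $f(h)$ is the Chern polynomial of $\cW$, integration over these two spaces amounts to taking residues against $1/f(h)$ and $1/f(h)^2$. The new eigenvalues are computed from ratios of such residues.

In rank two, the passage from a projective bundle of extensions to the first instanton correction goes back to Donaldson \cite{Donaldson:Floer} and Mu\~noz \cite{Munoz:quantum}. The use of the symplectic group, and the comparison between different genera in Lemma \ref{lem:genus}, follow Mu\~noz \cite{Munoz:Floer}. For the upper bound in Theorem \ref{thm:genus2} we follow the strategy of \cite{DIS}, which is to bound a quotient of the Floer ring by means of the Mumford relations.

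\subsection{Plan of the paper}
In \S\ref{sec:prelim} we state the facts from Floer theory that we use. In \S\ref{sec:instantons} we describe $M_1$ and compute five intersection numbers. In \S\ref{sec:Mumford} we study the Mumford relations modulo the odd classes. In \S\ref{sec:proof} we prove the two theorems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Floer ring}
\label{subsec:ring}
Let $A_g$ be the free graded-commutative $\C$-algebra on $\alpha_r$, $\beta_r$, $\psi_r^j$ ($r=2,3$, $1\le j\le 2g$), of degrees $2r-2$, $2r$, $2r-1$ respectively. Let $N_{g,d}$ be the moduli space of stable bundles of rank three with fixed determinant of degree $d$, and let $\cE$ be a universal bundle. We write $\bar c_r(\cE)$ for the rational Chern classes of $\cE\otimes(\det\cE)^{-1/3}$. The K\"unneth decomposition
\begin{equation}
\label{eq:Kunneth}
\bar c_r(\cE)=\beta_r+\sum_j e_j\psi_r^j+\alpha_r\omega
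\end{equation}
gives a presentation $H^*(N_{g,d})=A_g/I$. Here $\omega\in H^2(\Sigma_g)$ is the point class and $\{e_j\}$ is a basis of $H^1(\Sigma_g)$ which is symplectic, with $e_je_{j+g}=\omega$. The operators on Floer homology are defined by the same characteristic classes.

We use the following results of \cite{DX}, in the form given in \cite[\S2]{DIS}.
\begin{itemize}
\item[(F1)] As a ring, $V_{g,d}=A_g[\varepsilon]/J$, where $\deg\varepsilon=0$ and $\varepsilon^3-1\in J$. The operator $\varepsilon$ is induced by the cylinder on $S^1\times\Sigma_g$, with the class dual to $\Sigma_g$ added to $c_1$ of the bundle. The unit is the relative invariant of $D^2\times\Sigma_g$.
\item[(F2)] The ideal $J$ is homogeneous for the grading modulo $4$. Every homogeneous element of $I$ is the top-degree part of an element of $J$.
\item[(F3)] The set $\Xi_{g,d}$ is preserved by $(\lambda_1,\lambda_2,\lambda_3,\lambda_4)\mapsto(t\lambda_1,t^2\lambda_2,t^2\lambda_3,t^3\lambda_4)$ for $t^6=1$.
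\item[(F4)] We have $\cS_g\subset\Xi_{g,d}$. For $(m,n)\in C_g$, the eigenvalue
\[
(\sqrt3\,\zeta^{dn}m,\ -\sqrt{-3}\,\zeta^{2dn}n,\ 3\zeta^{2dn},\ 0)
\]
occurs together with $\varepsilon=1$ \cite[Proposition 5.7]{DX}.
\end{itemize}
We also use the composition law for the maps induced by cobordisms \cite{KM:knot,DX}.

By (F1), $\Xi_{g,d}$ is the set of values of $(\alpha_2,\alpha_3,\beta_2,\beta_3)$ under the algebra homomorphisms $V_{g,d}\to\C$, which we call \emph{characters}. Equivalently, it is the zero set of the ideal $J\cap\C[\alpha_2,\alpha_3,\beta_2,\beta_3]$.

\subsection{Changing the genus and the degree}

\begin{lemma}
\label{lem:genus}
We have $\Xi_{g,d}\subset\Xi_{g+1,d}$. The set $\Xi_{g,d}$ depends only on $d$ modulo $3$, and $\Xi_{g,-d}$ is obtained from it by changing the signs of $\alpha_3$ and $\beta_3$.
\end{lemma}

\begin{proof}
Add a trivial handle to $\{0\}\times\Sigma_g\subset D^2\times\Sigma_g$ inside a small ball. The complement of a tubular neighbourhood of the new surface is a cobordism from $S^1\times\Sigma_{g+1}$ to $S^1\times\Sigma_g$. The induced map $V_{g+1,d}\to V_{g,d}$ sends $1$ to $\pm1$. It commutes with $\alpha_r$ and $\beta_r$, because the cobordism is connected and the two surfaces are homologous in it. Hence a polynomial in $\alpha_r,\beta_r$ that vanishes in $V_{g+1,d}$ also vanishes in $V_{g,d}$. This proves the inclusion.

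The Floer group and the operators $\alpha_r,\beta_r$ depend, up to isomorphism, only on the associated $PU(3)$-bundle. Passing to the dual bundle replaces $d$ with $-d$ and $\bar c_r$ with $(-1)^r\bar c_r$.
\end{proof}

\begin{notation}
Until \S\ref{subsec:end} we take $g=2$ and $d=1$, and write $\Sigma$, $A$, $N$, $V$ without subscripts. The determinant of the bundles in $N$ is denoted by $L$. The variety $N$ has complex dimension $8$, and $\Theta:=3\alpha_2$ is the class of its ample theta line bundle. We set $W=V/(\varepsilon-1)$. We write $(\psi)$ for the ideal generated by all the $\psi_r^j$.
\end{notation}

Diffeomorphisms of $\Sigma$ act on $H^*(N)$ and on $V$. They fix $\alpha_r,\beta_r,\varepsilon$ and act on the $\psi_r^j$ through $\Sp(4,\Z)$. By Zariski density, $I$ and $J$ are invariant under $\Sp(4,\C)$. By (F2), the graded ring associated with the degree filtration on $W$ is an $\Sp(4,\C)$-equivariant quotient of $H^*(N)$.

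\subsection{The trace}
\label{subsec:trace}
Let $X=\PP^1\times\Sigma$ and let $\eta\in H^2(\PP^1)$ be the point class. For a rank three bundle on $X$ with $c_1=\omega+k\eta$, set
\[
\delta=3c_2-c_1^2=3c_2-2k.
\]
Since $\delta\equiv k\bmod 3$, each integer $\delta$ determines exactly one $PU(3)$-bundle. Let $M_\delta$ be its moduli space of instantons with fixed determinant. It has expected real dimension $16+4\delta$, and it is empty for $\delta<0$ by the Chern-Weil formula.

Regard $D^2\times\Sigma$ as a cobordism from $S^1\times\Sigma$ to the empty set, and let $D\colon V\to\C$ be the induced map. Define
\[
\Phi\colon W\to\C,\qquad \Phi(z)=D\bigl((1+\varepsilon+\varepsilon^2)z\bigr).
\]
By the composition law, $\Phi(z)$ is the sum over $k\in\Z/3$ of the $U(3)$ polynomial invariants of $X$, for a metric with a long neck along $S^1\times\Sigma$. We take a product metric in which $\PP^1$ contains a long cylinder. This metric is K\"ahler, and the area of $\PP^1$ is much larger than that of $\Sigma$.

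Although $b^+(X)=1$, no reducible solutions of bounded energy occur for such a metric and any small perturbation. Indeed, a solution is close to a projectively flat connection on some part of the neck, and all of these are irreducible. The count is therefore independent of the small perturbation. We will see in Proposition \ref{prop:moduli} that the unperturbed spaces $M_0$ and $M_1$ are compact and regular. Thus, for homogeneous $z\in A$,
\begin{equation}
\label{eq:trace}
\Phi(z)=
\begin{cases}
0&\text{if $\deg z<16$ or $\deg z\not\equiv0\bmod4$},\\
\varsigma_\delta\int_{M_\delta}z&\text{if $\deg z=16+4\delta$ with $\delta=0,1$}.
\end{cases}
\end{equation}
The classes on $M_\delta$ are defined by \eqref{eq:Kunneth} for the restriction of the universal bundle to $\{\mathrm{pt}\}\times\Sigma$. The signs $\varsigma_0,\varsigma_1$ compare the gauge-theoretic orientations with the complex ones. Only $\varsigma:=\varsigma_0\varsigma_1$ will matter, and we determine it in \S\ref{subsec:end}.

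\subsection{Chern polynomials}
For a $K$-theory class $U$ of rank $n$, write $c_x(U)=x^n+c_1(U)x^{n-1}+\cdots$. Let $S$ be a smooth variety, let $p\colon\Sigma\times S\to S$ be the projection, and let $U$ be a bundle on $\Sigma\times S$ with restriction $U_0$ to $\{\mathrm{pt}\}\times S$. In genus two, the Grothendieck-Riemann-Roch formula reads $\ch_k(Rp_*U)=\int_\Sigma\ch_{k+1}(U)-\ch_k(U_0)$. Equivalently,
\begin{equation}
\label{eq:GRR}
\partial_x\log c_x(Rp_*U)=\int_\Sigma\log c_x(U)-\partial_x\log c_x(U_0).
\end{equation}

\section{Instantons on $\PP^1\times\Sigma$}
\label{sec:instantons}

\subsection{The two lowest moduli spaces}
Let $B$ be the moduli space of pairs $(F,G)$, where $F$ is a line bundle of degree $0$, $G$ is a stable bundle of rank $2$ and degree $1$, and $F\otimes\det G\cong L$. It is smooth and projective of dimension $5$, with universal bundles $\cF,\cG$. Since $\Hom(G,F)=0$, the spaces $\Ext^1(G,F)$ form a vector bundle $\cW$ of rank $3$ on $B$. Consider the bundles of lines
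\[
P_1=\PP(\cW),\qquad P_2=\PP(\cW\oplus\cW),
\]
of dimensions $7$ and $10$.

An extension $0\to F\to E\to G\to0$ with these ranks and degrees is stable if and only if $G$ is stable and the extension does not split. Both conditions are clearly necessary. Conversely, if $G$ is stable then $E$ has no line subbundle of positive degree, and a line bundle quotient of $E$ of degree $\le0$ would split the extension.

\begin{proposition}
\label{prop:moduli}
The spaces $M_0$ and $M_1$ are regular. We have $M_0=N$ and $M_1=P_2$, where $P_2$ parametrizes the non-split extensions
\begin{equation}
\label{eq:extension}
0\to\cO_{\PP^1}(1)\boxtimes F\to E\to\cO_{\PP^1}\boxtimes G\to0.
\end{equation}
\end{proposition}

\begin{proof}
By Donaldson's theorem \cite{Donaldson:ASD}, $M_\delta$ is the space of slope stable bundles with fixed determinant for the K\"ahler class $\omega+\varrho\eta$, $\varrho\gg0$. We take $k=\delta\in\{0,1\}$.

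We first check that $E$ is stable if and only if its restriction to a general curve $\{t\}\times\Sigma$ is stable. For a fixed $E$ this holds as $\varrho\to\infty$, so it suffices to exclude strictly semistable bundles for $\varrho\ge3$. Suppose that $E'\subset E$ has rank $s\in\{1,2\}$ and the same slope as the semistable bundle $E$. The class $\nu=3c_1(E')-sc_1(E)$ then equals $m(\omega-\varrho\eta)$, with $m\not\equiv0\bmod3$. The Bogomolov inequality gives $-\nu^2\le\frac94\cdot2\delta$ \cite[Theorem 4.C.3]{HL}. This contradicts $-\nu^2=2m^2\varrho\ge6$.

Let $E$ be stable. Consider its relative Harder-Narasimhan filtration for the ruling $\pi\colon X\to\Sigma$ (cf.~\cite{Brosius} in rank two). The graded pieces $E_j$ are torsion-free and restrict to $\cO(a_j)^{\oplus r_j}$ on a general fibre, with $a_1>a_2>\cdots$. Set $n_j=c_2(E_j(-a_j))$. By Riemann-Roch, $n_j$ is the length of $R^1\pi_*E_j(-a_j-1)$. Hence $n_j\ge0$, with equality only if $E_j(-a_j)$ is pulled back from $\Sigma$. Let $s_j$ and $d_j$ be the rank and degree on $\{t\}\times\Sigma$ of the $j$th proper step of the filtration. The Whitney formula gives
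\[
\delta=3\sum_j n_j+\sum_j(a_j-a_{j+1})(s_j-3d_j).
\]
Each $s_j-3d_j$ is positive, by stability on $\{t\}\times\Sigma$. If $\delta=0$, the filtration is trivial and $E$ is pulled back from $\Sigma$. If $\delta=1$, there are two pieces, with $n_j=0$, $a_1-a_2=1$ and $(s_1,d_1)=(1,0)$. Then $E$ has the form \eqref{eq:extension}. Such extensions are classified by $H^0(\cO_{\PP^1}(1))\otimes\Ext^1(G,F)$, and the general restriction is stable exactly when $G$ is stable and the class is non-zero.

In both cases $\End E$ is filtered by bundles $\cO_{\PP^1}(m)\boxtimes U$ with $m\ge-1$. Hence $H^2(X,\End E)=0$ and the moduli spaces are regular. The maps $N\to M_0$ and $P_2\to M_1$ are holomorphic bijections between complex manifolds, and so are isomorphisms.
\end{proof}

\subsection{A divisor in $N$}
The next lemma converts the one integral over $N$ that we need into an integral over $P_1$.

\begin{lemma}
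\label{lem:divisor}
The natural map $P_1\to N$ sends $[P_1]$ to the Poincar\'e dual of $3\Theta$.
\end{lemma}

\begin{proof}
A non-zero map from $F\in\Jac:=\Pic^0(\Sigma)$ to $E\in N$ is the inclusion of a subbundle. Hence $P_1$ parametrizes triples consisting of $E$, $F$ and a line in $\Hom(F,E)$. Let $\cL_0$ be the normalized Poincar\'e bundle, and consider the class $U=-Rp_*(\cE\otimes\cL_0^{-1})$ of rank $2$ on $N\times\Jac$. The space $P_1$ has the expected dimension $10-3$. By the Porteous formula, the required class is $\int_{\Jac}c_3(U)$.

As $U$ has rank $2$, the class $c_3(U)$ does not change when $U$ is twisted by a rational line bundle. We may therefore assume that $c_1(\cE)=\omega$. Let $\theta_0$ be the theta class of $\Jac$, so that $\int\theta_0^2=2$. Riemann-Roch gives $c_1(U)=\alpha_2+3\theta_0$. It also shows that $\ch_2(U)$ involves only $H^{\le1}(\Jac)$ and that $\ch_3(U)$ involves only $H^{\le2}(\Jac)$. Since $c_3=c_1^3/6-c_1\ch_2+2\ch_3$, we get
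\[
\int_{\Jac}c_3(U)=\int_{\Jac}\frac{(\alpha_2+3\theta_0)^3}{6}=9\alpha_2=3\Theta.\qedhere
\]
\end{proof}

\subsection{Intersection numbers}
Set
\begin{equation}
\label{eq:Gamma}
\Gamma=\int_\Sigma\Bigl(\sum_je_j\psi_2^j\Bigr)^2=-2(\psi_2^1\psi_2^3+\psi_2^2\psi_2^4),
\qquad\text{so that}\quad \Gamma^2=-8\psi_2^1\psi_2^2\psi_2^3\psi_2^4.
\end{equation}

\begin{proposition}
\label{prop:numbers}
The number $K=\int_N\Gamma^2\Theta^2$ is non-zero, and
\begin{align*}
\int_{M_1}\Gamma^2\Theta^4&=-4K,&
\int_{M_1}\Gamma^2\Theta^2\beta_2&=\frac13K,\\
\int_{M_1}\Gamma^2\Theta^2\alpha_3&=\frac{16}{9}K,&
\int_{M_1}\Gamma^2\Theta\beta_3&=\frac{28}{27}K.
\end{align*}
\end{proposition}

\begin{proof}
\emph{Step 1: classes on the base.}
Let $N'$ be the moduli space of stable bundles of rank two with determinant $L$. It is a simply connected threefold. The map
\[
N'\times\Jac\to B,\qquad(G_0,Q)\mapsto(Q^{-2},G_0\otimes Q)
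\]
is a finite covering, and we compute after pulling back along it. On $\Sigma\times P_k$, $k=1,2$, write
\begin{align*}
\bc&:=c_2(\cG)-\tfrac14c_1(\cG)^2=b+\varphi+a\omega,\\
\bv&:=c_1(\cF\otimes\cO_{P_k}(1))-\tfrac12c_1(\cG)=h+\xi-\tfrac12\omega.
\end{align*}
Here $a\in H^2(N')$, $b\in H^4(N')$, $\varphi\in H^1(\Sigma)\otimes H^3(N')$ and $\xi\in H^1(\Sigma)\otimes H^1(\Jac)$. The class $h$ differs from $c_1(\cO_{P_k}(1))$ by a class from $B$. Define
\[
\gamma=\int_\Sigma\varphi^2,\qquad\sigma=\int_\Sigma\xi\varphi,\qquad\theta=-\frac12\int_\Sigma\xi^2.
\]
The class $a$ is ample on $N'$, and $\theta=9\theta_0$. Hence $\int_Ba^3\theta^2\ne0$.

Decompose $\gamma,\sigma,\theta$ into the contributions $\gamma_j,\sigma_j,\theta_j$ of the two handles of $\Sigma$. Direct expansion gives $\sigma_j^2=\theta_j\gamma_j$. The pairing on $H^3(N')$ is $\Sp(4)$-invariant, so $\gamma_1=\gamma_2$ and $\sigma_1\sigma_2=0$. Therefore $\sigma^2=\theta\gamma/2$.

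\smallskip
\emph{Step 2: the Chern polynomial.}
Let $f(h)$ be the Euler class of $\cW\otimes\cO(1)$, viewed as a monic cubic polynomial in $h$. The push-forward of a polynomial $z(h)$ along $P_k\to B$ is the coefficient of $h^{-1}$ in the expansion of $z(h)/f(h)^k$ at infinity. By \eqref{eq:GRR},
\[
\frac{f'}{f}=\frac{2h}{h^2+b}-\int_\Sigma\log(\bv^2+\bc)
=\frac{3h-a+2\theta}{h^2+b}+\frac{-4h^2\theta+2h\sigma+\gamma/2}{(h^2+b)^2}.
\]
Since $b^2=b\sigma=b\gamma=0$ for degree reasons, we obtain
\[
f=h^3\exp\left(\frac{a+2\theta}{h}+\frac{3b/2-\sigma}{h^2}-\frac{ab+6\theta b+\gamma/2}{3h^3}\right).
\]
The coefficient of $h^{-1}$ on the right-hand side is
\[
\theta^2(a^2-b)+\tfrac13\theta(a^3+ab-\gamma)+\tfrac12\sigma^2.
\]
It vanishes because $f$ is a polynomial. Taking K\"unneth components, we find
\begin{equation}
\label{eq:base_relations}
b=a^2,\qquad\gamma=8a^3,\qquad\sigma^2=4\theta a^3,
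\end{equation}
in agreement with the intersection numbers of Thaddeus \cite{Thaddeus}.

\smallskip
\emph{Step 3: the universal classes.}
On both $P_1$ and $P_2$, the universal bundle restricted to $\Sigma$ is an extension of $\cG$ by $\cF\otimes\cO_{P_k}(1)$. Hence $\bar c_2=\bc-\frac13\bv^2$ and $\bar c_3=\frac2{27}\bv^3+\frac23\bv\bc$. This gives
\begin{align*}
\Theta&=h+3a+2\theta,&\alpha_3&=-\tfrac19h^2-\tfrac49h\theta+\tfrac23ha-\tfrac13a^2+\tfrac23\sigma,\\
\beta_2&=a^2-\tfrac13h^2,&\beta_3&=\tfrac2{27}h^3+\tfrac23ha^2.
\end{align*}
The $H^1(\Sigma)$-component of $\bar c_2$ is $\varphi-\frac23h\xi$. Thus $\Gamma=\gamma-\frac43h\sigma-\frac89h^2\theta$, and \eqref{eq:base_relations} yields
\begin{equation}
\label{eq:Gamma2}
\Gamma^2=\tfrac{64}{81}\left(h^4\theta^2+3h^3\theta\sigma-9h^2\theta a^3\right).
\end{equation}

\smallskip
\emph{Step 4: the residues.}
Let $z$ be a polynomial in $h,a,\theta,\sigma$ such that $\Gamma^2z$ has top degree on $P_k$. By homogeneity, the top-degree part of $\Gamma^2z/f^k$ along $B$ is a multiple of $h^{-1}$, so we may set $h=1$. By \eqref{eq:Gamma2}, the only monomials in $a,\theta,\sigma$ that pair non-trivially with $\Gamma^2$ are $a^3$, $\theta$ and $\sigma$. With $\kappa=\frac{64}{81}\int_Ba^3\theta^2\neq0$, we get
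\[
\int_{P_k}\Gamma^2z=\kappa\,\ell\bigl(z/f^k|_{h=1}\bigr),\qquad\ell=[a^3]-9[\theta]+12[\sigma],
\]
where $[\,\cdot\,]$ extracts the coefficient of a monomial. The functional $\ell$ kills the ideal $(a\theta,a\sigma,\theta^2,\theta\sigma,\sigma^2,a^4)$. Modulo this ideal, and at $h=1$,
\begin{align*}
f&\equiv1+a+2a^2+2\theta-\sigma,\\
f^{-1}&\equiv1-a-a^2+3a^3-2\theta+\sigma,\\
f^{-2}&\equiv1-2a-a^2+8a^3-4\theta+2\sigma,\\
\Theta f^{-2}&\equiv1+a-7a^2+5a^3-2\theta+2\sigma,\\
\Theta^2f^{-2}&\equiv1+4a-4a^2-16a^3+2\sigma.
\end{align*}
Multiplying out gives the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc|c}
&[a^3]&[\theta]&[\sigma]&\ell\\ \hline
\Theta/f&0&0&1&12\\
\Theta^4/f^2&-4&4&2&-16\\
\Theta^2\beta_2/f^2&28/3&0&-2/3&4/3\\
\Theta^2\alpha_3/f^2&-20/9&-4/9&4/9&64/9\\
\Theta\beta_3/f^2&28/27&-4/27&4/27&112/27
\end{array}
\]
The first row and Lemma \ref{lem:divisor} give $K=4\kappa$. The other rows give the four integrals over $M_1=P_2$.
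\end{proof}

\section{Mumford relations modulo the odd classes}
\label{sec:Mumford}

In this section we use the Mumford relations and their duals (see \cite{AB,Earl}). We do not need Earl's theorem that they form a complete set.

\begin{proposition}
\label{prop:Mumford}
The ring $\bar H=H^*(N)/(\psi)$ has dimension at most $11$. The element
\[
\rho=4\beta_3+\alpha_2^3-3\alpha_2\alpha_3-2\alpha_2\beta_2
\]
vanishes in $\bar H$.
\end{proposition}

\begin{proof}
Write $s=\alpha_2$, $y=\beta_2/3$, $c=\beta_3$, and set
\[
P=x^3+3yx-c,\qquad R=x^2+y-sx+\alpha_3.
\]
Let $Z=\sum_{k\ge0}s_kx^{1-k}$ be the series with $s_0=1$ and $Z'/Z=R/P$.

Let $\cL_j$ be the normalized Poincar\'e bundle of degree $j$. By stability, the sheaves $U_0=R^1p_*(\cE^\vee\otimes\cL_0)$ and $U_1=R^1p_*(\cE\otimes\cL_1^{-1})$ are vector bundles, and the corresponding sheaves $p_*$ vanish. Normalizing $c_1(\cE)=\omega$ only translates the variable $x$ in their Chern polynomials. Then \eqref{eq:GRR} and Serre duality give, modulo $(\psi)$,
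\[
c_x(U_0)=PZ\,e^{\theta_0P'/P},\qquad c_x(U_1^\vee)=P^2Z^{-1}e^{-\theta_0P'/P}.
\]
Take the coefficients of $1,\theta_0,\theta_0^2$, and note that $P'=3(x^2+y)$. We find that the four series
\begin{equation}
\label{eq:four}
PZ,\qquad(x^2+y)Z,\qquad(x^2+y)^2Z/P,\qquad(x^2+y)^2/Z
\end{equation}
are polynomials over $\bar H$.

Write $R/P=\sum_kr_kx^{-k-1}$. Then $r_0=1$, $r_1=-s$, $r_2=\alpha_3-2y$, and $r_k=-3yr_{k-2}+cr_{k-3}$ for $k\ge3$. The differential equation for $Z$ says that
\begin{equation}
\label{eq:Newton}
-ks_k=\sum_{j=1}^kr_js_{k-j}.
\end{equation}
In particular $s_1=s$. Put $T=s^2$ and $m=s_2-2y$. The case $k=2$ gives $\alpha_3=T-2m-2y$.

The second series in \eqref{eq:four} gives $s_{k+2}=-ys_k$ for $k\ge2$, that is, $Z=x+s+(s_2x+s_3)/(x^2+y)$. The first and third series then give
\begin{equation}
\label{eq:relations}
2ys_3=cs_2,\qquad s_3=ys-c,\qquad cs=2ym,\qquad cm=-2y^2s.
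\end{equation}
The case $k=3$ of \eqref{eq:Newton} is $3s_3=3ss_2-s^3-3ys-c$. Comparing it with \eqref{eq:relations}, we get
\[
2c=s(T-3m).
\]
This is the relation $\rho=0$. It shows that $\bar H$ is generated by $s,m,y$, which have complex degrees $1,2,2$.

Consider the following quadratic forms in $T,m,y$:
\begin{align*}
Q_1&=T^2-3Tm-4ym,&Q_4&=Tm-3m^2+4y^2,\\
Q_2&=Tm+Ty-2m^2-4ym-4y^2,&Q_5&=-Ty+3ym+2y^2,\\
Q_3&=-2Ty+m^2+3ym+3y^2,&Q_6&=(T-m+2y)(T-2m-3y).
\end{align*}
Eliminating $c$ and $s_3$ from \eqref{eq:relations} gives $Q_1=sQ_4=sQ_5=0$. The case $k=4$ of \eqref{eq:Newton}, with $s_4=-ys_2$, gives $Q_2=0$. Write $1/Z=\sum_kt_kx^{-k-1}$. The last series in \eqref{eq:four} gives $t_k+2yt_{k-2}+y^2t_{k-4}=0$ for $k\ge4$. For $k=4$ this is $Q_3=0$, since
\[
t_2=T-s_2,\qquad t_4=-4yT+s_2^2+ys_2.
\]
Modulo $Q_3$, the case $k=5$ is $(s_3-ss_2)(T-2s_2+y)=0$, which is $sQ_6=0$.

The six forms are linearly independent. Indeed, the forms
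\begin{align*}
Q_6-Q_1-Q_5&=2m^2-8y^2,\\
Q_3-2Q_5&=m^2-3ym-y^2,\\
Q_2-Q_4+Q_5&=m^2-ym-6y^2
\end{align*}
span all quadratic forms in $m,y$, and then $Q_5,Q_4,Q_1$ supply $Ty,Tm,T^2$.

It follows that $\bar H$ vanishes in complex degree $5$. Modulo $s$, the forms $Q_1,Q_2,Q_3$ span $m^2,ym,y^2$. Every element of complex degree at least $4$ is therefore divisible by $s$, and $\bar H$ vanishes in all complex degrees $\ge5$. Its dimensions in complex degrees $0,\dots,4$ are at most $1,1,3,3,3$.
\end{proof}

\section{Proof of the main theorems}
\label{sec:proof}

\subsection{A three-dimensional module}
Let $\Lambda$ be the five-dimensional irreducible representation of $\Sp(4,\C)$, that is, the primitive part of $\wedge^2\C^4$.

\begin{lemma}
\label{lem:multiplicity}
The multiplicity of $\Lambda$ in $W$ is at most $3$.
\end{lemma}

\begin{proof}
It suffices to prove this for $H^*(N)=A/I$. The element $-1\in\Sp(4,\C)$ acts trivially on $\Lambda$, so $\Lambda$ occurs only in even degrees. It does not occur in $A$ in degrees less than $6$, and it occurs once in degree $6$. By Poincar\'e duality, it remains to show that it occurs at most once in $H^8(N)$.

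The Poincar\'e polynomial of $N$ is \cite{DR}
\[
\frac{(1+t^3)^4(1+t^5)^4-t^6(1+t^2)^2(1+t)^4(1+t^3)^4+t^{10}(1+t^2+t^4)(1+t)^8}{(1-t^2)(1-t^4)^2(1-t^6)}.
\]
The first term is the Hilbert series of $A$. Hence the Hilbert series of $I$ is $t^6+4t^7+9t^8+\cdots$. On the other hand, the degree $8$ part of $A$ is
\[
\C^{\oplus9}\oplus\Lambda^{\oplus2}\oplus\operatorname{Sym}^2\C^4,
\]
and the last summand is irreducible of dimension $10$. If the nine-dimensional subrepresentation $I^8$ contained no copy of $\Lambda$, it would consist of all the invariants. In particular it would contain $\Theta^4$, which contradicts the ampleness of $\Theta$.
\end{proof}

\subsection{Construction of the characters}

\begin{proposition}
\label{prop:characters}
For each $\lambda$ with $\lambda^2=-4\varsigma$, there is a character $\chi$ of $W$ such that
\[
\chi(\alpha_2)=\frac\lambda3,\qquad\chi(\alpha_3)=\frac{16\varsigma}9,\qquad\chi(\beta_2)=\frac\varsigma3,\qquad\chi(\beta_3)=\frac{28\varsigma\lambda}{27}.
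\]
\end{proposition}

\begin{proof}
The element $u=\psi_2^1\psi_2^2\in A$ is a highest weight vector of type $\Lambda$. Let $S$ be the quotient of $\C[\alpha_2,\alpha_3,\beta_2,\beta_3]$ by the annihilator of the image of $u$ in $W$. Multiplication by $u$ embeds $S$ in the space of highest weight vectors of type $\Lambda$ in $W$. By Lemma \ref{lem:multiplicity}, $\dim S\le3$.

By \eqref{eq:Gamma}, $\Gamma^2$ is a multiple of $u$. Hence
\[
\tau(z)=\Phi(z\Gamma^2)/(\varsigma_0K)
\]
is a well-defined functional on $S$. By \eqref{eq:trace}, it vanishes on $1$ and on all monomials of degree $2\bmod4$. By Proposition \ref{prop:numbers},
\begin{gather*}
\tau(\Theta^2)=1,\qquad\tau(\Theta^4)=-4\varsigma,\\
\tau(\Theta^2\beta_2)=\frac\varsigma3,\qquad\tau(\Theta^2\alpha_3)=\frac{16\varsigma}9,\qquad\tau(\Theta\beta_3)=\frac{28\varsigma}{27}.
\end{gather*}
The Gram matrix of $1,\Theta,\Theta^2$ for the form $\tau(zz')$ is
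\[
\begin{pmatrix}0&0&1\\0&1&0\\1&0&-4\varsigma\end{pmatrix}.
\]
It is invertible, so these elements form a basis of $S$ and the form is non-degenerate. The element $\Theta^3+4\varsigma\Theta$ is orthogonal to this basis and therefore vanishes. Thus
\[
S=\C[\Theta]/(\Theta^3+4\varsigma\Theta).
\]
In the same way, pairing with $1,\Theta,\Theta^2$ proves the identities
\[
\Theta\beta_2=\frac\varsigma3\Theta,\qquad\Theta\alpha_3=\frac{16\varsigma}9\Theta,\qquad\beta_3=\frac{28\varsigma}{27}\Theta
\]
in $S$. It follows that $\Theta(\Theta+\lambda)u\in W$ is a non-zero simultaneous eigenvector with the stated eigenvalues. It gives the required character.
\end{proof}

\subsection{End of the proof}
\label{subsec:end}
We first determine the sign $\varsigma$. By Proposition \ref{prop:Mumford}, the ideal $I$ contains an element of degree $6$ congruent to $\rho$ modulo $(\psi)$. The degree $2$ part of $A$ is spanned by $\alpha_2$. By (F2), there is a constant $c_0$ such that
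\[
\rho=c_0\alpha_2\quad\text{in }W/(\psi).
\]
By (F4), $(2\sqrt3,0,3,0)$ is an eigenvalue on $W$. Evaluating there gives $c_0=12-6=6$. Evaluating at a character from Proposition \ref{prop:characters} gives
\[
c_0=\varsigma\left(\frac{112}9-\frac49-\frac{16}3-\frac23\right)=6\varsigma.
\]
Hence $\varsigma=1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:characters} with $\lambda=2\iu$ shows that $(\frac{2\iu}3,\frac{16}9,\frac13,\frac{56\iu}{27})$ lies in $\Xi_{2,1}$. By (F3), $\cT_1\subset\Xi_{2,1}$. Lemma \ref{lem:genus} gives the result for all $g\ge2$ and all $d$. The last coordinate is non-zero on $\cT_d$ and zero on $\cS_g$, so these sets are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus2}]
Tensoring and dualizing identify $N_{2,d}$ with $N$ and preserve the ideal $(\psi)$. By (F1), (F2) and Proposition \ref{prop:Mumford},
\[
\dim V_{2,d}/(\psi)\le3\dim\bar H\le33.
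\]
Every character of $V_{2,d}$ factors through this quotient. By (F4) and Theorem \ref{thm:main}, $\Xi_{2,d}$ contains the $27$ points of $\cS_2$ and the $6$ points of $\cT_d$. Hence there are no other eigenvalues, and $V_{2,d}/(\psi)\cong\C^{33}$.
\end{proof}

\begin{remark}
The relation $\rho=6\alpha_2$ holds at all nine points listed in (F4) for $g=2$, $d=1$. For example, at $(m,n)=(1,1)$ we have $\alpha_2^2-3\alpha_3-2\beta_2=\zeta^2(-3+3\sqrt{-3})=6$. This checks the sign convention for $\alpha_3$ in \eqref{eq:Kunneth}. The two computations of $c_0$ above are independent of each other, and their agreement up to the sign $\varsigma$ is a check on Proposition \ref{prop:numbers}.
\end{remark}

\end{document}
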